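# The randomized complexity of averaging a Lipschitz function on any metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** How well can the mean of a Lipschitz function be estimated from $n$ samples? We show that on every metric probability space, one geometric quantity determines the optimal randomized error up to a factor $O(\log n)$ and a constant factor in the number of samples. Hence adaptivity and nonlinear post-processing gain at most $O(\log n)$ over random quadrature rules. We also show that they can gain $\Omega(\log n/\log\log n)$. For doubling and planar metrics, a polynomial-time rule with slight oversampling is optimal up to a constant. Finally, we determine the exact order for Wiener measure on $C[0,1]$, namely $n^{-1/2}(\log n)^{-3/2}$, and the sharp dependence on the dimension in Bakhvalov's theorem for the cube.

## 1. Problem and results

Let $(X,d)$ be a separable metric space and $\mu$ a Borel probability measure with finite first moment. Let $F$ be the set of 1-Lipschitz functions $X\to\mathbb R$. An algorithm knows $(X,d,\mu)$, evaluates $f\in F$ at some points, and estimates $\mu(f)=\int f\,d\mu$. We use three minimal errors, each worst-case over $F$.

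* $e_n$ is the least root mean square error of a randomized algorithm with at most $n$ evaluations. The algorithm may be adaptive and nonlinear.
* $e_n^{\rm lin}$ is the same for rules $\sum_{i\le n}w_if(x_i)$ whose random nodes and weights do not depend on $f$.
* $e_n^-$ is the least mean absolute error of any randomized algorithm with at most $n$ evaluations in expectation.

Thus $e_n^-\le e_n\le e_n^{\rm lin}$. The letters $c,C$ denote positive constants. They are absolute except in Theorem 3 and its proof.

### Previous results

The optimal deterministic error is the $n$-median cost, or quantization number,
$$q_n=\inf_{|S|\le n}\int d(x,S)\,d\mu(x);$$
see [DMR]. Das and Kempe [DK] studied the randomized problem for $n=1$. They gave an approximation scheme for doubling metrics and solved the case $X=[0,1]$. They asked for extensions to many samples and to higher dimensions.

The best general bounds I know are due to Creutzig, Dereich, Müller-Gronbach and Ritter [DMR, CDMR]:
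$$e_n\ge \tfrac18\sqrt n\,\sup_{m\ge4n}(q_{m-1}-q_m),\qquad e_{2n}\le 2q_n^{(2)}/\sqrt n .$$
Here $q_n^{(2)}$ is the quadratic quantization number. Neither bound is tight up to any function of $n$. The first is too weak on large uniform metrics, and the second on spheres of high dimension.

These bounds also leave gaps in two basic examples. For Wiener measure on $C[0,1]$, the same authors prove
$$c\,n^{-1/2}(\log n)^{-3/2}\le e_n\le C\,n^{-1/2}(\log n)^{-1/2}.$$
For $[0,1]^D$ with the maximum norm, Bakhvalov [B] found the order $n^{-1/2-1/D}$. The bounds above place its constant only between $c/D$ and $C$.

### New results

Call $h_1,\dots,h_m\in F$ *disjoint bumps* if $h_i\ge0$ and $h_ih_j=0$ for $i\ne j$. Any sum of disjoint bumps equals their maximum, so it lies in $F$. For $m\ge2$ put
$$b_m=\sup\{\,m\cdot\min_i\mu(h_i):\ h_1,\dots,h_m\text{ disjoint bumps}\,\}.$$

**Theorem 1 (every space).** For all integers $m>n\ge1$ and $l\ge1$,
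$$e_n^-\ge\frac{(m-n)\,b_m}{4m^{3/2}},\qquad e^{\rm lin}_{m+l}\le\frac{C\,b_m\log m}{\sqrt l}.$$
In particular $e_n^-\ge b_{2n}/(12\sqrt n)$ and $e^{\rm lin}_{3n}\le Cb_{2n}\log(2n)/\sqrt n$. Taking $m=n+l$ with $l\le n$ gives
$$e^{\rm lin}_{n+2l}\le C\,(n/l)^{3/2}\log(2n)\;e_n^-. \tag{1}$$

The lower bound is Bakhvalov's classical argument. The new part is the upper bound, which says that his argument is nearly optimal on every space. The loss does not depend on the dimension, cardinality or aspect ratio of $X$. By contrast, on other convex symmetric classes adaptivity can gain a power of $n$ in mean computation [H].

For $\beta\ge1$, call $X$ *$\beta$-decomposable* if the following holds for every $\Delta>0$. Every finite subspace has a random partition into sets of diameter at most $\Delta$, such that each closed ball of radius $\Delta/\beta$ lies in one cell with probability at least $1/2$. One can take $\beta=O(1+\text{doubling dimension})$ [GKL], and $\beta=O(1)$ for planar graph metrics [KPR].

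**Theorem 2 (efficient rules).** For all $m\ge2$ and $N\ge1$,
$$q_m\le C\,(q_N+b_m\log(2N)). \tag{2}$$
If $X$ is $\beta$-decomposable, then $q_m\le C\beta b_m$.

Consequently, for finite $\beta$-decomposable $X$ and $1\le l\le n$, one can compute in polynomial time an unbiased linear rule with $n+2l$ samples and root mean square error at most
$$C\beta\,(n/l)^{3/2}\,e_n^- .$$
For arbitrary finite $X$ the same holds with $\log(2|X|)$ in place of $\beta$.

**Theorem 3 (Gaussian measures).** Let $\mu$ be the law of $\sum_{k\ge0}\sum_{i\in I_k}\xi_i\varphi_i$ in a separable Banach space, with independent standard normal $\xi_i$. Suppose that for some $A,H>0$, all $k$ and all real $a_i$,
$$|I_k|\le A2^k,\qquad \Big\|\sum_{i\in I_k}a_i\varphi_i\Big\|\le A2^{-Hk}\max_i|a_i|. \tag{3}$$
Then $e_n=O(n^{-1/2}(\log n)^{-1-H})$. If also $q_n\asymp(\log n)^{-H}$, then
$$e_n^-\asymp e_n\asymp n^{-1/2}(\log n)^{-1-H}.$$
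This applies to fractional Brownian motion with Hurst index $H\in(0,1)$, in $C[0,1]$ and in $L_p[0,1]$ for $1\le p<\infty$. In particular, for Wiener measure,
$$e_n\asymp n^{-1/2}(\log n)^{-3/2}.$$

The $L_2$-approximation of Lipschitz functionals is studied in [AGM, La, Li]. For Hilbert norms, the upper bound of Theorem 3 can also be obtained from Hermite expansions as in [AGM]. The point of Theorem 3 is that it covers the supremum norm.

**Theorem 4 (the cube).** Let $X=[0,1]^D$ with the maximum norm and Lebesgue measure.

(a) If $n\ge2^D$, then
$$cD^{-1}n^{-1/2-1/D}\le e_n^-\le e_n\le CD^{-1}n^{-1/2-1/D}.$$

(b) If $n\ge16$ and $\log_2n\le D\le e^{\sqrt n}$, then
$$\frac{c}{\sqrt n\,\log n}\le e_n^-\le e_n\le\frac{C\log\log n}{\sqrt n\,\log n}.$$

(c) Always $b_m\le1/\log m$. If $D\ge2n$, then $e_n^{\rm lin}\ge1/(8\pi\sqrt n)$.

By (c), the factor $\log m$ in Theorem 1 cannot be improved. By (b) and (c) with $D=6n$, the factor in (1) is optimal up to $\log\log n$. Nonlinear post-processing is useless for deterministic algorithms and for one sample [DK]. With many random samples, it can reduce the root mean square error by an unbounded factor.

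One elementary inequality drives the upper bounds in Theorems 1, 3 and 4(a). It is the inequality behind the Mazur map:
$$(u-v)^2\le2\,\big|\,u|u|-v|v|\,\big|\qquad(u,v\in\mathbb R). \tag{4}$$

## 2. Preliminaries

### The lower bound in Theorem 1

Take disjoint bumps $h_1,\dots,h_m$ with $\mu(h_i)\ge a$. Let $f=\sum_i\xi_ih_i$ with independent fair bits $\xi_i\in\{0,1\}$.

Run any algorithm, and let $U$ index the bumps that vanish at all queried points. Given the algorithm's randomness and observations, the bits in $U$ remain independent and fair. By symmetry and Khintchine's inequality, the conditional mean absolute error is at least
$$\mathbb E\Big|\sum_{i\in U}(\xi_i-\tfrac12)\mu(h_i)\Big|\ge\frac{a\sqrt{|U|}}4\ge\frac{a|U|}{4\sqrt m}.$$
Each query meets at most one bump, so $\mathbb E|U|\ge m-n$. This proves the lower bound. ∎

### A quadrature rule

Let $\rho\le d$ be a pseudometric and $S$ a finite nonempty set. Let $p(x)$ be a $\rho$-nearest point of $S$ to $x$, and put
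$$r(x)=\rho(x,S),\qquad d\nu=r\,d\mu,\qquad Q=\nu(X).$$
Draw $Y_1,\dots,Y_l$ independently from $\nu/Q$, and set
$$A(f)=\mu(f\circ p)+\frac Ql\sum_{i=1}^l\frac{f(Y_i)-f(p(Y_i))}{r(Y_i)}. \tag{5}$$
If $Q=0$, omit the sum. This combines a quantization control variate [DMR] with importance sampling.

The rule is linear, has at most $|S|+l$ nodes, and its weights sum to one. If $f=f\circ p$ on $\{r=0\}$, then it is unbiased and
$$\mathbb E\,(A(f)-\mu(f))^2\le\frac Ql\int_{\{r>0\}}\frac{(f-f\circ p)^2}{r}\,d\mu. \tag{6}$$
For $\rho=d$, the right side is at most $Q^2/l$.

### Reduction to finite spaces

Given $\delta>0$, choose a finite $Y\subset X$ and a probability measure $\mu'$ on $Y$ with $|\mu(f)-\mu'(f)|\le\delta$ for all $f\in F$. Primes denote quantities for $(Y,d,\mu')$.

If $h_1,\dots,h_m$ are disjoint bumps on $Y$, set
$$\tilde h_i(x)=\max_{y\in Y}\big(h_i(y)/2-d(x,y)\big)_+ .$$
These are disjoint bumps on $X$. Indeed, if $h_i(y)$ and $h_j(z)$ are positive and $i\neq j$, then both are at most $d(y,z)$. So no $x$ satisfies both $d(x,y)<h_i(y)/2$ and $d(x,z)<h_j(z)/2$. Since $\tilde h_i\ge h_i/2$ on $Y$, we get $b_m'\le2b_m+2m\delta$.

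Also $e_k^{\rm lin}\le(e_k^{\rm lin})'+\delta$ and $q_m\le q_m'+\delta$. After adding $N$ nearly optimal centers to $Y$, we have $q_N'\le q_N+2\delta$. Letting $\delta\to0$, we see that it suffices to prove Theorems 1 and 2 for finite $X$.

### Exponential clocks

The following device is standard in metric partitioning; compare [CKR, MPX].

**Lemma 5.** Let $(\phi_s)_{s\in T}$ be finitely many real functions, and let $E_s$ be independent standard exponential variables. Let $\sigma(x)$ be the $s$ minimizing $E_se^{\phi_s(x)}$.

1. $\Pr[\phi_{\sigma(x)}(x)>\min_s\phi_s(x)+u]\le|T|e^{-u}$.
2. If $|\phi_s(y)-\phi_s(x)|\le\theta$ for all $s\in T$ and $y\in B$, then $\sigma\equiv\sigma(x)$ on $B$ with probability at least $e^{-2\theta}$.

*Proof.* Put $w_s=e^{-\phi_s(x)}$ and $W=\sum_sw_s$. Then $\Pr[\sigma(x)=s]=w_s/W$, which gives part 1.

For part 2 it suffices that the winner at $x$ beats all other indices by a factor $\kappa=e^{2\theta}$. This has probability $\sum_sw_s/(w_s+\kappa(W-w_s))\ge1/\kappa$. ∎

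## 3. Proofs of Theorems 1 and 2

In this section $X$ is finite. Fix $m\ge2$, a number $\lambda>2b_m/m$, and a pseudometric $\rho\le d$. Choose a nonempty $S$ minimizing the facility location objective
$$\int\rho(x,S)\,d\mu(x)+\lambda|S|.$$
Define $r,\nu,Q$ as in Section 2. Our goal is to bound $Q$ in terms of $b_m$.

**Lemma 6.** We have $|S|<m$. Moreover, $\nu\{y:\rho(x,y)\le r(x)/4\}\le3\lambda/2$ for every $x$.

*Proof.* Suppose $|S|\ge m$. As in [DMR], the functions $\frac12(\rho(\cdot,S\setminus\{s\})-\rho(\cdot,S))$, for $s\in S$, are disjoint bumps. Deleting $s$ does not improve the objective, so each has integral at least $\lambda/2>b_m/m$. This contradicts the definition of $b_m$.

Adding $x$ does not improve the objective either. Hence $\int(r(y)-\rho(x,y))_+\,d\mu(y)\le\lambda$. If $\rho(x,y)\le r(x)/4$, then $r(y)\ge3r(x)/4$, so the integrand is at least $2r(y)/3$. ∎

We will partition $X_+=\{r>0\}$, treating $\{r=0\}$ as an extra cell. Given $0<t\le1/2$, put
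$$B_x=\{y:d(x,y)\le t\,r(x)\}.$$
For $x\in X_+$ we have $B_x\subset X_+$. Call $x$ *padded* if $B_x$ lies in one cell. In the next lemma, padding is measured in $d$ and separation in $\rho$.

**Lemma 7.** Suppose a random partition has the following two properties.

(a) The expected $\nu$-measure of the padded points is at least $Q/8$.

(b) Any $x,y\in X_+$ with $\rho(x,y)>r(x)/4$ share a cell with probability at most $1/(1024m)$.

Then $Q\le\max(1536\,m\lambda,\ 32\,b_m/t)$.

*Proof.* Assume $Q>1536m\lambda$. By Lemma 6 and (b), the cell of any $x\in X_+$ has expected $\nu$-measure at most
$$\frac{3\lambda}2+\frac Q{1024m}\le \frac Q{512m}.$$
Call a cell *light* if its $\nu$-measure is at most $Q/(32m)$. By Markov's inequality, $x$ lies in a light cell with probability at least $15/16$. So in some realization, the padded points in light cells have $\nu$-measure at least $Q/16$.

For each light cell $K$ of this realization, put
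$$h_K=\min\big(d(\cdot,X\setminus K),\,tr\big).$$
These are disjoint bumps. Each has integral at most $a:=tQ/(32m)$. Since $h_K=tr$ at the padded points of $K$, their integrals sum to at least $tQ/16=2ma$.

Greedy grouping now gives $m$ disjoint groups, each with total integral in $[a,2a)$. Hence $b_m\ge ma=tQ/32$. ∎

Two of our partitions use the random *scale label*
$$j(x)=\lfloor\log r(x)+U\rfloor,$$
where $U$ is uniform on $[0,1)$. It satisfies $r(x)/e\le e^{j(x)}\le e\,r(x)$. On $B_x$ we have $|\log r(y)-\log r(x)|\le2t$. So $j$ is constant on $B_x$ with probability at least $1-4t$.

### The main step

**Proposition 8.** Let $\pi$ be a probability measure on a finite set $\Omega\subset F$, and let
$$\rho(x,y)=\big(\mathbb E_{f\sim\pi}(f(x)-f(y))^2\big)^{1/2}.$$
Then $Q\le C(m\lambda+b_m\log m)$.

*Proof.* Put $L=\log(2m)$. Let $M=C_0L$ and $t=c_0/L$, where first $C_0$ is chosen large and then $c_0$ small. Give each $x\in X_+$ three labels, using independent randomness.

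1. The scale label $j(x)$.
2. The center $\sigma(x)\in S$ from Lemma 5, with $\phi_s=L\log\rho(\cdot,s)$.
3. For each pair $(s,j)$, take a Poisson process on $\Omega\times\mathbb R$ with intensity
$$Me^{-2j}\,|\tau|\,d\pi(f)\,d\tau.$$
If $(\sigma(x),j(x))=(s,j)$, the third label of $x$ is the set of points $(f,\tau)$ of this process with $\tau$ between $0$ and $z_f(x):=f(x)-f(s)$.

Two points share a cell when all three labels agree. We verify the hypotheses of Lemma 7.

*Separation.* Let $\rho(x,y)>r(x)/4$. Condition on the first two labels of both points being $j$ and $s$. Their third labels agree only if no Poisson point $(f,\tau)$ has $\tau$ between $z_f(x)$ and $z_f(y)$. By (4), that region has intensity
$$Me^{-2j}\,\mathbb E_\pi\Big|\int_{z_f(x)}^{z_f(y)}|\tau|\,d\tau\Big|\ \ge\ \frac{Me^{-2j}\rho(x,y)^2}{4}\ \ge\ \frac M{64e^2}.$$
So the labels agree with probability at most $\exp(-M/(64e^2))$. For large $C_0$ this is at most $1/(1024m)$, proving (b).

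*Padding.* Fix $x\in X_+$ and write $r=r(x)$. The first label varies on $B_x$ with probability at most $4t$.

For $y\in B_x$ and $s\in S$ we have $|\rho(y,s)-\rho(x,s)|\le tr\le t\rho(x,s)$. Hence $|\phi_s(y)-\phi_s(x)|\le2tL$. By Lemma 5, the second label varies on $B_x$ with probability at most $4tL$. The same lemma gives
$$\Pr[\rho(x,\sigma(x))>e^2r]\le me^{-2L}\le1/8.$$

Condition on first and second labels for which none of these three events occurs. Every $f\in\Omega$ is 1-Lipschitz for $d$. So the third label varies on $B_x$ only if some Poisson point satisfies $|\tau-z_f(x)|\le tr$. That region has intensity at most
$$Me^{-2j}\cdot2tr\,\big(\mathbb E_\pi|z_f(x)|+tr\big)\le Me^{-2j}\cdot2tr\,(e^2r+tr)\le CMt.$$
For small $c_0$, the four failure probabilities sum to at most $1/2$. This proves (a), and Lemma 7 applies. ∎

### The upper bound in Theorem 1

Fix $x_0\in X$, and let $\Omega$ be the vertex set of the polytope $\{f\in F:f(x_0)=0\}$.

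Given a probability measure $\pi$ on $\Omega$, use rule (5) with the $\rho$ and $S$ of Proposition 8. Functions in the support of $\pi$ satisfy $f=f\circ p$ on $\{r=0\}$. Moreover $\mathbb E_\pi(f-f\circ p)^2=r^2$. By (6), some realization of the rule has $\pi$-average squared error at most $Q^2/l$.

Fix any $K>(Cb_m\log m)^2/l$, with $C$ a sufficiently large constant, and take $\lambda$ close to $2b_m/m$. We have shown that for every $\pi$, some deterministic rule has $\pi$-average squared error below $K$. This rule has at most $m+l$ nodes and weights summing to one.

Consider the convex hull in $\mathbb R^\Omega$ of the squared-error vectors of all rules with these two properties. It meets $(-\infty,K)^\Omega$. Otherwise, a separating functional would be nonnegative and would normalize to a $\pi$ contradicting the previous paragraph.

So a finite mixture of such rules has mean squared error below $K$ at every vertex. By convexity, the same holds on the whole polytope. Since the weights sum to one, it holds on all of $F$. ∎

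### Proof of Theorem 2

Now take $\rho=d$, so that $q_m\le Q$. In both arguments below we finally let $\lambda\downarrow2b_m/m$.

*Decomposable spaces.* First partition by the scale label. Then refine class $j$ by an independent decomposition with $\Delta=e^j/12$.

The cell of $x$ has diameter less than $r(x)/4$, so (b) holds. With $t=1/(36\beta)$, each point of $X_+$ is padded with probability at least $(1-4t)/2$. Lemma 7 gives $q_m\le C\beta b_m$.

*Inequality (2).* Assume $Q>200q_N$, since otherwise we are done. Let $T$ be an optimal set of at most $N$ centers, and put
$$G=\{x\in X_+:d(x,T)\le r(x)/100\}.$$
Then $\nu(X\setminus G)\le100q_N<Q/2$.

Apply Lemma 5 on $X_+$ with $L=\log(4N)$ and
$$\phi_s=L\log\big(d(\cdot,s)+r/100\big),\qquad s\in T.$$
The cells are the sets $\{y:\sigma(y)=s,\ d(y,s)\le r(y)/10\}$, and all remaining points are singletons.

If $x,y$ share a cell, then $d(x,y)\le(r(x)+r(y))/10\le(2r(x)+d(x,y))/10$. Hence $d(x,y)<r(x)/4$, and (b) holds.

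Let $x\in G$ and $t=c/L$. By Lemma 5(1), with probability at least $3/4$,
$$d(x,\sigma(x))\le(2e-1)\,r(x)/100<r(x)/20.$$
On $B_x$, each $\phi_s$ differs from $\phi_s(x)$ by at most $202tL$. So for small $c$, the label $\sigma$ is constant on $B_x$ with probability at least $3/4$. When both events occur, $x$ is padded, because $1/20+t\le(1-t)/10$. Thus (a) holds, and Lemma 7 gives (2).

*The algorithm.* Compute a constant-factor approximation to the weighted $(n+l)$-median [AGK], and use rule (5) with $\rho=d$. Its error is at most
$$Cq_{n+l}/\sqrt l\ \le\ C\beta\, b_{n+l}/\sqrt l\ \le\ C\beta\,(n/l)^{3/2}e_n^-.$$
For an arbitrary finite metric, use (2) with $N=|X|$, for which $q_N=0$. ∎

## 4. Exact orders: Theorems 3 and 4(a)

Here we use a better control variate: a Lipschitz function fitted to a few estimated coefficients of $f$.

Let $Z$ be a random element with law $\mu$ and finite second moment. Identify $f$ with $f(Z)\in L_2$.

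**Lemma 9.** Let $P$ be the orthogonal projection onto a finite-dimensional space $V\subset L_2$, and let $\varepsilon>0$. Suppose that
$$\|g-Pg\|_2^2\le\varepsilon\|g\|_2\qquad\text{for all }g\in F. \tag{7}$$
Suppose also that $n_0$ fixed evaluations of any $f\in F$ give a function $f_0$ with $\|f-f_0\|_2\le\Delta$. Then
$$e_{n_0+2l}\le\frac C{\sqrt l}\Big(\varepsilon+\Delta\sqrt{\frac{\dim V}l}\Big).$$

*Proof.* By (7), $\|g\|_2^2\le\|Pg\|_2^2+\varepsilon\|g\|_2$. Hence
$$\|g\|_2\le\|Pg\|_2+\varepsilon\qquad(g\in F). \tag{8}$$

Let $(\psi_a)$ be an orthonormal basis of $V$. Draw $l$ points from the density $\kappa=\sum_a\psi_a^2/\dim V$, as in [WW]. Estimate each $\langle f-f_0,\psi_a\rangle$ by the sample mean of $(f-f_0)\psi_a/\kappa$. The variances sum to at most $\Delta^2\dim V/l$. Adding $Pf_0$ gives $v\in V$ with
$$\mathbb E\|v-Pf\|_2^2\le\Delta^2\dim V/l.$$

From a fixed countable $L_2$-dense subset of $F$, choose the first $\hat f$ that minimizes $\|P\hat f-v\|_2$ to within $\varepsilon$. Applying (8) to $(f-\hat f)/2$ gives
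$$\|f-\hat f\|_2\le2\|v-Pf\|_2+3\varepsilon.$$
Output $\mu(\hat f)$ plus the mean of $f-\hat f$ at $l$ fresh samples from $\mu$. The mean squared error is at most $\mathbb E\|f-\hat f\|_2^2/l$. ∎

To prove (7), we need a spectral bound that is linear in the derivative. The usual Poincaré inequality is quadratic in it.

**Lemma 10.** Let $u$ be a Lipschitz function of one variable.

(i) For the uniform measure on $[0,1]$, let $\hat u(a)$, $a\ge0$, be the Haar coefficients, ordered by level. For an integer $L\ge1$, put $w_L(a)=\sqrt{a/L}\,\mathbf 1_{a\ge L}$. Then
$$\sum_aw_L(a)\,\hat u(a)^2\le\frac CL\,\mathbb E|uu'|.$$

(ii) For the standard Gaussian measure and the orthonormal Hermite basis,
$$\sum_aa^{1/4}\,\hat u(a)^2\le C\,\mathbb E|uu'|.$$

*Proof.* Put $v=u|u|$, so that $|v'|=2|uu'|$ almost everywhere.

(i) The first $2^j$ Haar functions span the step functions on dyadic intervals of length $2^{-j}$. By (4), the variance of $u$ on such an interval $J$ is at most $\int_J|v'|$. Hence
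$$\sum_{a\ge M}\hat u(a)^2\le CM^{-1}\mathbb E|uu'|\qquad(M\ge1).$$
Sum this over $M=2^jL$, $j\ge0$, with weights $2^{j/2}$.

(ii) We use the Maurey–Pisier rotation. Let $\xi_s=\xi\cos s+\xi'\sin s$ with $\xi,\xi'$ independent standard normals. For each $s$, the variables $\xi_s$ and $d\xi_s/ds$ are independent standard normals. By (4),
$$2\sum_a(1-\cos^as)\,\hat u(a)^2=\mathbb E\,(u(\xi_s)-u(\xi_0))^2\le2\,\mathbb E|v(\xi_s)-v(\xi_0)|\le4s\,\mathbb E|uu'|.$$
Take $s=M^{-1/2}$ and use $0<\cos s\le e^{-s^2/2}$. This gives
$$\sum_{a\ge M}\hat u(a)^2\le CM^{-1/2}\,\mathbb E|uu'|.$$
Sum over $M=2^j$ with weights $2^{j/4}$. ∎

Now let $g$ be a function of independent coordinates, with coefficients $\hat g(\alpha)$ in the product basis. Suppose $g$ is $\sigma$-Lipschitz for the maximum norm in a finite block $I$ of coordinates. Then $\sum_{i\in I}|\partial_ig|\le\sigma$ almost everywhere. Apply Lemma 10 in each coordinate of $I$, integrate over the other coordinates, and sum. We obtain
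$$\sum_\alpha\Big(\sum_{i\in I}w_L(\alpha_i)\Big)\hat g(\alpha)^2\le\frac{C\sigma}L\|g\|_2\qquad\text{(uniform case)}, \tag{9}$$
$$\sum_\alpha\Big(\sum_{i\in I}\alpha_i^{1/4}\Big)\hat g(\alpha)^2\le C\sigma\|g\|_2\qquad\text{(Gaussian case)}. \tag{10}$$

To bound dimensions, we use the following estimate, valid for any $w\ge0$ and $s>0$:
$$\#\Big\{\alpha\in\mathbb N_0^I:\sum_iw(\alpha_i)\le T\Big\}\le e^{sT}\Big(\sum_{a\ge0}e^{-sw(a)}\Big)^{|I|}. \tag{11}$$

### Proof of Theorem 3

Constants here may depend on $\mu$, $A$ and $H$. Fix an integer $K\ge0$ and set
$$T_k=2^{K+2H(K-k)}\quad(k\le K),\qquad T_k=2^{K-H(k-K)/2}\quad(k>K).$$
Let $V$ be spanned by the Hermite products whose indices satisfy $\sum_{i\in I_k}\alpha_i^{1/4}\le T_k$ for every $k$. By (3) and (10), condition (7) holds with
$$\varepsilon=C\sum_k2^{-Hk}/T_k\le C\,2^{-K(1+H)}.$$

Next we bound $\dim V$. The sum $\sum_{a\ge0}e^{-sa^{1/4}}$ is at most $Cs^{-4}$ for $s\le1$, and at most $1+Ce^{-s}$ for $s\ge1$. In (11), take $s=2^k/T_k$ for $k\le K$, and $s=2(k-K)$ for $k>K$. Then
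$$\log\dim V\le\sum_{k\le K}C2^k(1+K-k)+\sum_{k>K}\Big(2(k-K)T_k+C2^ke^{-2(k-K)}\Big)\le C2^K.$$

For large $n$, choose $K$ with $2^K\asymp\log n$ and $\dim V\le\sqrt n$. Apply Lemma 9 with $f_0=f(0)$, $\Delta^2=\mathbb E\|Z\|^2$ and $l=\lfloor(n-1)/2\rfloor$. It gives
$$e_n\le Cn^{-1/2}\big((\log n)^{-1-H}+n^{-1/4}\big),$$
which is the upper bound.

For the lower bound, take $N=m^R$ in (2), where the integer $R$ is a large constant. For large $m$ the term $Cq_N$ is then at most $q_m/2$. Hence $b_m\ge c(\log m)^{-1-H}$, and Theorem 1 applies.

*The examples.* In all of them, $q_n\asymp(\log n)^{-H}$ is known [DFMS]. It suffices to check (3) in the supremum norm. For Brownian motion, the Lévy–Ciesielski expansion in Schauder functions satisfies (3) with $H=1/2$.

For fractional Brownian motion, use the wavelet expansion of [MST, AT]. It has independent standard normal coefficients and terms
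$$\varphi_{j,i}(t)=2^{-jH}\big(\Psi(2^jt-i)-\Psi(-i)\big),\qquad j,i\in\mathbb Z,$$
where $\Psi$ is a Schwartz function. Let $s\ge0$ be the least integer with $|i|\le2^{\max(j,0)+s+1}$. Put $(j,i)$ in block
$$k=j+2s\ \text{ if }j\ge0,\qquad k=\lfloor(1-H)|j|\rfloor+2s\ \text{ if }j<0.$$
For fixed $(j,s)$ there are $O(2^{k-s})$ indices $i$. By the rapid decay of $\Psi$ (for $j\ge0$) and of $\Psi'$ (for $j<0$), these indices satisfy
$$\sup_{t\in[0,1]}\sum_i|\varphi_{j,i}(t)|=O\big(2^{-Hk-2(1-H)s}\big).$$
Each pair $(k,s)$ arises from $O(1)$ values of $j$. Summing over $s$ gives (3). ∎

### The upper bound in Theorem 4(a)

We may assume $n\ge4$. Put $L=\lfloor n^{1/D}/2\rfloor$, so that $L\ge n^{1/D}/4$. Choose absolute constants $s,\kappa>0$ with
$$\sum_{j\ge1}e^{-s\sqrt j}\le0.1,\qquad e^{s\kappa}=1.1.$$
Let $V$ be spanned by the Haar products with $\sum_iw_L(\alpha_i)\le\kappa D$. By (9), condition (7) holds with $\varepsilon=C/(LD)$. By (11),
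$$\dim V\le(1.21L)^D\le0.61^D\,n.$$

A grid of $L^D\le n/2$ evaluations gives a piecewise constant $f_0$ with $\Delta=1/L$. Lemma 9 with $l=\lfloor n/4\rfloor$ yields
$$e_n\le\frac C{L\sqrt n}\Big(\frac1D+0.61^{D/2}\Big)\le CD^{-1}n^{-1/2-1/D}.\qquad∎$$

### The lower bounds in Theorem 4(a) and (b)

This is Bakhvalov's construction. Let $D'=\min(D,\lfloor\log_2n\rfloor)$. Cut each of the first $D'$ coordinates into $K=\lceil(2n)^{1/D'}\rceil\le3n^{1/D'}$ equal intervals.

On each cell, the distance to its boundary in these coordinates is a bump with conditional mean $1/(2K(D'+1))$. Form $2n$ equal groups of cells that together contain at least half of all cells. This gives
$$b_{2n}\ge \frac1{4K(D'+1)}.$$
Now apply Theorem 1. In case (a) we have $D'=D$, and in case (b) we have $n^{1/D'}\le4$. ∎

## 5. Linear rules are not optimal

### Proof of Theorem 4(c)

Write $\operatorname{Ent}u=\mathbb E(u\log u)-\mathbb Eu\log\mathbb Eu$. For a nonzero Lipschitz function $u\ge0$ on $[0,1]$,
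$$\operatorname{Ent}u\le\frac{\operatorname{Var}u}{\mathbb Eu}\le\max u-\min u\le\mathbb E|u'|.$$
Let $h\in F$ be nonnegative, and put $p=\mu\{h>0\}$. Jensen's inequality and tensorization of entropy give
$$\mu(h)\log(1/p)\le\operatorname{Ent}h\le\int\sum_i|\partial_ih|\,d\mu\le p.$$
Among $m$ disjoint bumps, one has $p\le1/m$. Hence $b_m\le1/\log m$.

Now take a linear rule with $n$ nodes and finite worst-case error. Since $F$ contains all constants, its weights sum to one almost surely. Let $G_{jk}$ be its output on the function $e^{2\pi\mathrm i(x_j-x_k)}$.

The Hermitian matrix $G$ has unit diagonal and rank at most $n$. Therefore
$$\sum_{j\ne k}|G_{jk}|^2\ge\frac{D^2}n-D\ge\frac{D^2}{2n}.$$
So some pair $j\ne k$ has $\mathbb E|G_{jk}|^2\ge1/(2n)$. The real and imaginary parts of the corresponding function are $4\pi$-Lipschitz and have mean zero. One of them, divided by $4\pi$, has error at least $1/(8\pi\sqrt n)$. ∎

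### The upper bound in Theorem 4(b)

For $u:\{0,1\}^N\to\mathbb R$, put $I(u)=\sum_j\mathbb E|u(z)-u(z^j)|$, where $z^j$ is $z$ with bit $j$ flipped. For $\{0,1\}$-valued $u$ we have $I(u)=4\sum_S|S|\hat u(S)^2$. We use the following result.

**Theorem (Kelman, Kindler, Lifshitz, Minzer and Safra [KKLMS, Theorem 1.2]).** For each $\eta>0$ there is a constant $C_\eta$ with the following property. Let $u$ be $\{0,1\}$-valued and nonconstant, with $I(u)\le\Lambda\operatorname{Var}u$. Then the Fourier coefficients of $u$ of modulus at most $2^{-C_\eta\Lambda\log(1+\Lambda)}$ have sum of squares at most $\eta\operatorname{Var}u$.

**Lemma 11.** Let $0<\Delta\le1$. Consider the 2-Lipschitz functions $g$ on the cube with $|g|\le1$ and $\|g\|_2\le\Delta$. They can be covered by $\mathcal N$ balls of radius $\Delta/4$ in $L_2$, where
$$\log\mathcal N\le\exp\big(C\Delta^{-1}\log(2/\Delta)\big)\log(2D).$$

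*Proof.* Put $\eta=10^{-4}$ and $G=(g_+)^2$. We will find $\hat G\ge0$ in a fixed family of the stated size with
$$\|G-\hat G\|_1\le85\eta\Delta^2.$$
Then $\|g_+-\hat G^{1/2}\|_2^2\le\|G-\hat G\|_1\le(\Delta/8)^2$. Treating $g_-$ in the same way proves the lemma.

*Passing to bits.* The function $G$ is 4-Lipschitz. It satisfies $\mu(G)\le\Delta^2$ and $\sum_i\mu(|\partial_iG|)\le4\Delta$.

Let $h=\eta\Delta^2$ and $B=\lceil\log_2(1/h)\rceil$. As in [BKKKL], let $\bar G$ be the conditional expectation of $G$ given the first $B$ binary digits of each coordinate. It is a function on $\{0,1\}^{DB}$, and $|G-\bar G|\le4h$.

Flipping digit $k$ of coordinate $i$ keeps that coordinate in the same dyadic interval of length $2^{1-k}$. So it changes $G$ by at most $2^{1-k}\mu(|\partial_iG|)$ in mean absolute value. By Jensen's inequality, $I(\bar G)\le8\Delta$.

*Level sets.* We have $I(\bar G)=\int_0^1I(\mathbf 1_{\bar G>\tau})\,d\tau$. So for some $\theta\in[0,1)$, the functions $u_j=\mathbf 1_{\bar G>(j+\theta)h}$, $0\le j\le1/h$, satisfy
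$$h\sum_jI(u_j)\le8\Delta,\qquad\Big|\bar G-h\sum_ju_j\Big|\le h,\qquad h\sum_j\mathbb Eu_j\le2\Delta^2.$$
Let $\Lambda=1/(\eta\Delta)$. We replace each $u_j$ by a simpler Boolean function $\tilde u_j$.

*Case 1: $I(u_j)\ge\Lambda\operatorname{Var}u_j$.* Let $\tilde u_j$ be the nearer constant. The $L_1$ error is at most $2\operatorname{Var}u_j\le2I(u_j)/\Lambda$. After weighting by $h$, these levels contribute at most $16\eta\Delta^2$.

*Case 2: $I(u_j)<\Lambda\operatorname{Var}u_j$.* Keep the Fourier coefficients that exceed the threshold in the quoted theorem and have degree at most $\Lambda/\eta$. By Parseval, there are at most $s=\lceil\exp(C\Lambda\log\Lambda)\rceil$ of them. The discarded coefficients have sum of squares at most $2\eta\operatorname{Var}u_j$.

Round the kept coefficients to multiples of $1/(4s)$, and let $\tilde u_j$ indicate where the resulting polynomial exceeds $1/2$. Wherever $\tilde u_j\ne u_j$, the unrounded polynomial differs from $u_j$ by at least $1/4$. So $\Pr[\tilde u_j\ne u_j]\le32\eta\,\mathbb Eu_j$. These levels contribute at most $64\eta\Delta^2$.

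Thus $\hat G=h\sum_j\tilde u_j$ has error at most $(4+1+16+64)\eta\Delta^2$. There are at most $1+1/h$ levels. Each has at most $\big((DB+1)^{\Lambda/\eta}(8s+1)\big)^s$ possible values of $\tilde u_j$. This gives the stated count. ∎

We can now finish the proof. One evaluation reduces the problem to the class $F_0$ of functions in $F$ that vanish at the center of the cube. These satisfy $|f|\le1/2$.

Apply Lemma 11 to differences from a fixed member. It shows that any subset of $F_0$ with $L_2$-diameter at most $\Delta$ splits into $\mathcal N$ sets of diameter at most $\Delta/2$. Iterating from $\Delta=1$ gives an $\varepsilon$-net $\mathcal E\subset F_0$ with
$$\log|\mathcal E|\le\exp\big(C\varepsilon^{-1}\log(2/\varepsilon)\big)\log(2D).$$
We may assume that $n$ is large. Take $\varepsilon=C'\log\log n/\log n$ with $C'$ large. Then $\log|\mathcal E|\le2n^{3/4}$.

Let $l=\lfloor(n-1)/2\rfloor$. Choose $\hat f\in\mathcal E$ minimizing the empirical squared error on $l$ uniform samples. Hoeffding's inequality and a union bound give
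$$\mathbb E\|f-\hat f\|_2^2\le\varepsilon^2+C\sqrt{\log(2|\mathcal E|)/l}\le\varepsilon^2+Cn^{-1/8}\le C\varepsilon^2.$$
Use $\hat f$ as a control variate for $l$ fresh samples, as in Lemma 9. The error is at most $C\varepsilon/\sqrt n$. ∎

## 6. What remains open

The rule in Theorem 1 comes from a minimax argument, and I do not claim that it can be computed efficiently. Theorems 1 and 2 use somewhat more samples than the algorithm they compete with. Comparable guarantees with exactly the same budget remain open.

The upper bound of Theorem 3 passes to Lipschitz images of $\mu$, which include diffusions with Lipschitz drift and additive noise. It does not settle general multidimensional diffusions.
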